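\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ov}{\overline}
\newcommand{\an}{\mathrm{an}}
\newcommand{\aH}{\hat{H}^0}
\newcommand{\ah}{\hat{h}^0}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Continuity of the volume of adelic divisors]{A counting proof of the continuity of the volume of adelic divisors}
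\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki proved that the volume of adelic arithmetic $\RR$-Cartier divisors is continuous.
We give a short elementary proof, which does not presuppose the case of hermitian line bundles.
Counting the fibers of $(a,b)\mapsto a+fb$ shows that the volume is convex in the direction
$\log\max\{1,|f|\}$, and a Lipschitz estimate follows.
We then obtain Fujita's approximation theorem without Okounkov bodies and,
with the help of classical results, the generalized Hodge index theorem and Moriwaki's two theorems on curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The continuity of the volume function is what makes perturbation arguments possible in birational
Arakelov geometry. For adelic arithmetic $\RR$-Cartier divisors it is the first main theorem of
Moriwaki's memoir \cite{MoAdelic}. The aim of this article is to prove it directly from the definition
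of the volume, and to show how the other four main theorems of \cite{MoAdelic} can then be reached.

\subsection{Earlier proofs of the continuity}

For $C^\infty$-hermitian line bundles the continuity is due to Moriwaki \cite{MoCont}.
His proof, inspired by Yuan \cite{YuanBig}, uses Gromov's inequality, the Bouche--Tian estimate of
Bergman kernels, and restriction to non-reduced divisors.
It was extended to continuous metrics and real coefficients in \cite{MoExt} and \cite{MoZariski}.
In \cite{MoAdelic} the adelic case is reduced to these results by the density of model functions.

The shortest existing route known to us is that of Chen and Moriwaki \cite[Chapter~6]{CM},
which works over any proper adelic curve (see also \cite{IkomaBase} for divisors with base conditions).
It treats big and non-big underlying divisors separately.
It relies on the homogeneity of the volume, obtained from Okounkov bodies,
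on a bound for maximal slopes, and on the continuity of the geometric volume.

The proof below uses none of these tools and has no case distinction.
Homogeneity comes out as a corollary.

\subsection{Adelic arithmetic divisors}

We follow the definitions of \cite{MoAdelic}.
Fix a number field $K$ and a smooth, projective, geometrically integral $K$-variety $X$ of dimension $d$,
with function field $F$. A \emph{place} $\wp$ is either a maximal ideal $P$ of $O_K$ or the symbol $\infty$.
We write $X_P^{\an}$ for the Berkovich space of $X$ over $K_P$, with the normalization
$|a|=\#(O_K/P)^{-\ord_P(a)}$, and we put $X_\infty^{\an}=X(\CC)$.

Let $D$ be an $\RR$-Cartier divisor on $X$.
A \emph{$D$-Green function} at $\wp$ is a function $g_\wp$ such that $g_\wp+\log|u|^2$ extends continuously to
$V_\wp^{\an}$ whenever $u\in F^\times\otimes\RR$ is an equation of $D$ on an open set $V\subseteq X$.
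At a finite place, a model $(\XXX,\DDD)$ of $(X,D)$ induces the Green function $x\mapsto-\log|u|_x^2$,
where $u$ is an equation of $\DDD$ at the reduction of $x$.
An \emph{adelic arithmetic $\RR$-Cartier divisor of $C^0$-type}, or \emph{adelic divisor} for short,
is a pair $\ov D=(D,\{g_\wp\})$ in which $g_\infty$ is invariant under complex conjugation and the $g_P$,
for $P$ in some non-empty open set $U\subseteq\operatorname{Spec}O_K$, are induced by one normal model over $U$.

We write $\ov D\ge0$, and call $\ov D$ \emph{effective}, if $D\ge0$ and all $g_\wp\ge0$.
With $\widehat{(\phi)}=((\phi),\{-\log|\phi|^2\})$, the small sections and the volume are
\[
\aH(X,\ov D)=\{\phi\in F^\times\mid \ov D+\widehat{(\phi)}\ge0\}\cup\{0\},\qquad
\avol(\ov D)=\limsup_{n\to\infty}\frac{\log\#\aH(X,n\ov D)}{n^{d+1}/(d+1)!}.
\]

The remaining notions are needed only for the applications.
We call $g_P$ \emph{psh} if it is a uniform limit of Green functions of relatively nef models of $(X_{K_P},D)$,
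and $g_\infty$ \emph{psh} if its first Chern current is positive. Then $\ov D$ is
\begin{itemize}
\item \emph{big} if $\avol(\ov D)>0$, and \emph{pseudo-effective} if $\ov D+\ov B$ is big for every big $\ov B$;
\item \emph{relatively nef} if all $g_\wp$ are psh, and \emph{integrable} if it is a difference of two relatively nef
adelic divisors;
\item \emph{nef} if it is relatively nef and $\adeg(\ov D|_x)\ge0$ for all closed points $x$.
\end{itemize}
Integrable adelic divisors have symmetric multilinear intersection numbers $\adeg(\ov D_1\cdots\ov D_{d+1})$.
They are obtained from those on models by passing to uniform limits of psh Green functions at finitely many places.

\subsection{Main results}

Our main theorem is Moriwaki's continuity theorem, which we prove in Lipschitz form.

\begin{Theorem}[Continuity of the volume function]\label{thm:main}
Let $\ov D_1,\dots,\ov D_r$ and $\ov A_1,\dots,\ov A_{r'}$ be adelic divisors on $X$,
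let $\Sigma$ be a finite set of places, and let $B\subset\RR^r$ be compact.
There is a constant $C>0$ such that
\[
\left|\avol\Bigl(\sum_i a_i\ov D_i+\sum_j\delta_j\ov A_j+\Bigl(0,\sum_{\wp\in\Sigma}\varphi_\wp[\wp]\Bigr)\Bigr)
-\avol\Bigl(\sum_i a_i\ov D_i\Bigr)\right|\le C\rho
\]
whenever $(a_1,\dots,a_r)\in B$, $\delta_j\in\RR$, $\varphi_\wp\in C^0(X_\wp^{\an})$ and
\[
\rho:=\sum_j|\delta_j|+\sum_{\wp\in\Sigma}\|\varphi_\wp\|_{\sup}\le1 .
\]
\end{Theorem}

The $\epsilon$-$\delta$ statement of \cite{MoAdelic} follows on taking $\delta=\delta'=\min\{1/2,\epsilon/(2C)\}$.
The complete proof is in Sections~\ref{sec:prelim} and~\ref{sec:cont}.
We regard an adelic divisor as a function on the set of absolute values of $F$.
Every such function is bounded by a finite sum of functions $\log\max\{1,|f|\}$,
so by monotonicity it is enough to control the volume in these directions.
There it is convex, by a counting version of Castelnuovo's base-point-free pencil trick.

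This view of divisors goes back to Weil \cite{Weil}; see \cite{BDHS} for a recent account.
Convexity in nef directions is already visible in the differentiability theorems of \cite{BFJ} and \cite{ChenDiff},
which come after continuity. What is new here, as far as we know, is that it can be proved first, by counting.

The other main theorems of \cite{MoAdelic} read as follows.

\begin{Theorem}[Fujita's approximation theorem]\label{thm:Fujita}
If $\ov D$ is big and $\epsilon>0$, then some birational morphism $\mu:Y\to X$, with $Y$ smooth and projective,
admits a nef adelic divisor $\ov Q\le\mu^*\ov D$ with $\avol(\ov D)-\epsilon\le\avol(\ov Q)\le\avol(\ov D)$.
\end{Theorem}

\begin{Theorem}[Generalized Hodge index theorem]\label{thm:Hodge}
Every relatively nef $\ov D$ satisfies $\adeg(\ov D^{d+1})\le\avol(\ov D)$, with equality if $\ov D$ is nef.
\end{Theorem}

\begin{Theorem}[Zariski decomposition]\label{thm:Zariski}
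Let $d=1$. If the set $\Upsilon(\ov D)$ of nef adelic divisors $\ov L\le\ov D$ is non-empty,
it has a greatest element $\ov Q$. One has $\aH(X,a\ov Q)=\aH(X,a\ov D)$ for all real $a>0$,
and hence $\avol(\ov Q)=\avol(\ov D)$.
\end{Theorem}

\begin{Theorem}[Numerical characterization of nefness]\label{thm:nef}
Let $d=1$. An integrable $\ov D$ is nef exactly when it is pseudo-effective and $\adeg(\ov D^2)=\avol(\ov D)$.
\end{Theorem}

Theorem~\ref{thm:Fujita} originates with Chen \cite{ChenFujita}, Yuan \cite{YuanVol} and Boucksom--Chen \cite{BC}.
We prove it by a second count, quoting only resolution of singularities.
The last three theorems involve intersection numbers. For them we quote the arithmetic Hilbert--Samuel theorem
in the ample case and standard potential theory on curves, as stated in
Subsections~\ref{subsec:Hodge} and~\ref{subsec:potential}.
No result of \cite{MoAdelic} is assumed.

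\subsection{Conventions and terminology}

$C^0(X_\wp^{\an})$ is the space of real continuous functions, taken to be invariant under conjugation when $\wp=\infty$.
The adelic divisor $(0,\sum_{\wp\in\Sigma}\varphi_\wp[\wp])$ has Green function $\varphi_\wp$ at $\wp\in\Sigma$
and $0$ elsewhere. Inequalities between functions are pointwise.
Inequalities, maxima and suprema of divisors are taken coefficient by coefficient.

\section{Preliminaries}\label{sec:prelim}

This section translates adelic divisors into functions on a set of absolute values,
and checks that their volumes are finite.

\subsection{Weights and their volumes}

Let $\Omega$ be the set of absolute values $x=|\cdot|_x$ on $F$ whose restriction to $\QQ$ is the usual one or a
$p$-adic one with $|p|=1/p$. For $f\in F$, define $\lambda_f:\Omega\to\RR_{\ge0}$ by
\[
\lambda_f(x)=\log\max\{1,|f|_x\}.
\]
Then $\lambda_{f^k}=k\lambda_f$ for $k\ge1$, and $\bigl|\log|f|\bigr|=\lambda_f+\lambda_{1/f}$ for $f\ne0$.
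The function $\lambda_2$ equals $\log2$ at Archimedean $x$ and vanishes elsewhere.
Similarly, $\lambda_{1/p}$ equals $\log p$ over $p$ and vanishes elsewhere.

A \emph{gauge of length $m$} is a sum $\Lambda=\lambda_{f_1}+\dots+\lambda_{f_m}$ with $f_1=2$; repetitions are allowed.
A \emph{weight} is any function $w:\Omega\to\RR$ such that $|w|\le\Lambda$ for some gauge $\Lambda$.
Weights form a real vector space. We put
\begin{gather*}
\aH(w)=\{\phi\in F\mid |\phi|_x\le e^{w(x)}\text{ for all }x\in\Omega\},\\
\ah(w)=\log\#\aH(w),\qquad
\avol(w)=\limsup_{n\to\infty}\frac{\ah(nw)}{n^{d+1}/(d+1)!}.
\end{gather*}
Both $\ah$ and $\avol$ are non-negative and non-decreasing in $w$.
By the triangle inequality, which is ultrametric at non-Archimedean $x$,
\begin{equation}\label{eq:sum}
\text{a sum of at most $2^j$ elements of $\aH(w)$ lies in $\aH(w+j\lambda_2)$.}
\end{equation}

\begin{Lemma}[Finiteness]\label{lem:finite}
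For every weight $w$, the numbers $\ah(w)$ and $\avol(w)$ are finite.
\end{Lemma}

\begin{proof}
Let $t=(t_1,\dots,t_d)$ be a transcendence basis of $F/\QQ$, and put $\tau=\lambda_2+\sum_j\lambda_{t_j}$.
By \eqref{eq:sum}, each element of $\ZZ[t]$ lies in $\aH(c\tau)$ for some integer $c$.
So does each $b\in F$ integral over $\ZZ[t]$, since a root of a monic polynomial with coefficients $c_i$ satisfies
$|b|\le e^{\lambda_2}\max_i\{1,|c_i|\}$.

Suppose $w\le\lambda_{f_1}+\dots+\lambda_{f_m}$.
Choose $0\ne a\in\ZZ[t]$ such that all $af_i$ are integral over $\ZZ[t]$, and a basis $e_1,\dots,e_r$ of $F/\QQ(t)$
consisting of integral elements. For a suitable integer $c>0$, we have $e_l\in\aH(c\tau)$ and
\[
w+\log|a^m|\le\sum_i\log\max\{|a|,|af_i|\}\le c\tau .
\]
An element $\phi\in\aH(nw)$ is determined by the $r$ traces $\operatorname{Tr}_{F/\QQ(t)}(e_la^{mn}\phi)$.
Let $G$ be one of them, and put $N=c(n+1)+r$.

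Let $y$ be an absolute value on $\QQ(t)$, normalized on $\QQ$ as above.
Extend it to an algebraic closure and pull it back by the $r$ embeddings of $F$.
This gives $r$ points of $\Omega$ at which $\tau$ takes the same value $\tau(y)$.
Since $e_la^{mn}\phi\in\aH(c(n+1)\tau)$, we get $|G|_y\le e^{N\tau(y)}$. In particular,
\[
|G(z)|\le2^N\prod_j\max\{1,|z_j|\}^N
\]
on the dense set of $z\in\CC^d$ with algebraically independent coordinates.
Thus $G$ has no poles, so it is a polynomial. By Cauchy's inequalities it has degree at most $N$ in each variable,
and its coefficients are at most $2^N$ in size.
They are integers, because $\tau$ vanishes at every $p$-adic Gauss norm. Therefore
\[
\ah(nw)\le r(N+1)^d\log(2^{N+1}+1)=O(n^{d+1}).\qedhere
\]
\end{proof}

\subsection{The weight of an adelic divisor}

Put $n_P=[K_P:\QQ_p]$ for $P$ over $p$, and $n_\infty=1$.
If $x\in\Omega$ lies over $\wp$, then $|\cdot|_x^{n_\wp}$ is the absolute value of a point $\tilde x\in X_\wp^{\an}$
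over the generic point of $X$, and every such point arises in this way.
For $\wp=\infty$ this is Ostrowski's theorem, and $\tilde x$ is unique up to conjugation.
For an adelic divisor $\ov D=(D,\{g_\wp\})$ we set
\[
w_{\ov D}(x)=\frac{g_\wp(\tilde x)}{2n_\wp}.
\]
This is linear in $\ov D$, and $w_{\widehat{(\phi)}}=-\log|\phi|$.

\begin{Lemma}\label{lem:weight}
The function $w_{\ov D}$ is a weight, and $w_{\ov D}\ge0$ if and only if $\ov D\ge0$.
Consequently $\aH(X,\ov D)=\aH(w_{\ov D})$ and $\avol(\ov D)=\avol(w_{\ov D})$.
\end{Lemma}

\begin{proof}
Take a model $(\XXX,\DDD)$ over $U$ inducing $g_P$ for $P\in U$.
Cover $\XXX$ by finitely many open sets $V_i$ on which $\DDD$ has equations $u_i\in F^\times\otimes\RR$.
If $x$ lies over $P\in U$, then $w_{\ov D}(x)=-\log|u_i|_x$ for some $i$.
For each of the finitely many other places, the compact Hausdorff space $X_\wp^{\an}$ is a union of compact sets
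$C_i\subseteq(V_i\cap X)_\wp^{\an}$, and $g_\wp+\log|u_i|^2$ is bounded on $C_i$. Hence
\[
|w_{\ov D}|\le\sum_i\bigl|\log|u_i|\bigr|+c(\lambda_2+\lambda_{1/N})
\]
for some $c>0$, where $N$ is a positive integer belonging to all $P\notin U$. The right side is bounded by a gauge.

The points $\tilde x$ are dense in $X_\wp^{\an}$ by Baire's theorem: their complement is the union of the countably many
nowhere dense closed sets $Z_\wp^{\an}$, with $Z\subsetneq X$ closed.
So $w_{\ov D}\ge0$ implies $g_\wp\ge0$ for all $\wp$.
It then implies $D\ge0$, because $g_\infty$ tends to $-\infty$ at a general point of any component with negative coefficient.
The converse is clear. For the last assertion, apply this to $n\ov D+\widehat{(\phi)}$.
\end{proof}

\section{Continuity of the volume function}\label{sec:cont}

In this section we deduce Theorem~\ref{thm:main} from one inequality between numbers of small sections.

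\subsection{The pencil inequality}

\begin{Lemma}\label{lem:pencil}
For every weight $w$ and every $f\in F$,
\[
2\,\ah(w+\lambda_f)\le\ah(w+\lambda_2)+\ah(w+2\lambda_f+\lambda_2).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:sum} we have a map
\[
\aH(w+\lambda_f)\times\aH(w+\lambda_f)\longrightarrow\aH(w+2\lambda_f+\lambda_2),\qquad(a,b)\longmapsto a+fb .
\]
Two pairs in the same fiber differ by $(-fc,c)$ for some $c\in F$, and both $c$ and $fc$ lie in
$\aH(w+\lambda_f+\lambda_2)$. Since $\max\{|c|,|fc|\}=|c|\,e^{\lambda_f}$, this says that $c\in\aH(w+\lambda_2)$.
So each fiber has at most $\#\aH(w+\lambda_2)$ elements.
\end{proof}

\subsection{Proof of the continuity}

\begin{Theorem}[Lipschitz estimate]\label{thm:Lip}
Let $w$ be a weight and $\Lambda$ a gauge of length $m$. For $0\le\epsilon\le1$,
\[
\avol(w+\epsilon\Lambda)\le\avol(w)+m\,\epsilon\,\avol(w+\Lambda).
\]
\end{Theorem}

\begin{proof}
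Write $\Lambda=\lambda_{f_1}+\dots+\lambda_{f_m}$. To absorb the terms $\lambda_2$ in Lemma~\ref{lem:pencil},
we work at first with
\[
W(u)=\lim_{\eta\downarrow0}\avol(u+\eta\Lambda),
\]
which is finite, non-negative and non-decreasing in the weight $u$.

Let $\lambda=\lambda_{f_i}$ and $s,\eta>0$. Apply Lemma~\ref{lem:pencil} to the weight $n(u+\eta\Lambda)$ and the
element $f_i^{k}$, where $k=\lceil ns\rceil$. We have $ns\lambda\le k\lambda$ and
$2k\lambda+\lambda_2\le2ns\lambda+3\Lambda$. So, for $n\ge3/\eta$,
\[
2\,\ah\bigl(n(u+s\lambda+\eta\Lambda)\bigr)\le
\ah\bigl(n(u+2\eta\Lambda)\bigr)+\ah\bigl(n(u+2s\lambda+2\eta\Lambda)\bigr).
\]
Divide by $n^{d+1}/(d+1)!$, take upper limits, and let $\eta\to0$. This gives
\[
2W(u+s\lambda)\le W(u)+W(u+2s\lambda).
\]
As $u$ is arbitrary, the monotone function $t\mapsto W(u+t\lambda)$ is midpoint convex on $\RR$, and hence convex.
In particular,
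\[
W(u+\epsilon\lambda_{f_i})\le W(u)+\epsilon\,W(u+\lambda_{f_i}).
\]
Take $u=w+\epsilon(\lambda_{f_1}+\dots+\lambda_{f_{i-1}})$, so that $u+\lambda_{f_i}\le w+\Lambda$, and sum over $i$:
\[
W(w+\epsilon\Lambda)\le W(w)+m\,\epsilon\,W(w+\Lambda).
\]
It remains to see that $W=\avol$. For $\epsilon>0$, the last inequality applied to $w-\epsilon\Lambda$ gives
\[
\avol(w)\le W(w)\le W(w-\epsilon\Lambda)+m\,\epsilon\,W(w+\Lambda)\le\avol(w)+m\,\epsilon\,W(w+\Lambda),
\]
and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weight} there is a gauge $\Lambda$, of length $m$ say, which is at least $1$ over the places in $\Sigma$,
bounds every $|w_{\ov A_j}|$, and bounds $w=\sum_ia_iw_{\ov D_i}$ for all $(a_i)\in B$.
The weight $w'$ of the perturbed divisor satisfies
\[
w-\rho\Lambda\le w'\le w+\rho\Lambda .
\]
Theorem~\ref{thm:Lip}, applied to $w$ and to $w-\rho\Lambda$, yields
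$|\avol(w')-\avol(w)|\le m\,\avol(2\Lambda)\,\rho$.
\end{proof}

\begin{Corollary}[Positive homogeneity]\label{cor:hom}
$\avol(aw)=a^{d+1}\avol(w)$ for every real $a>0$.
\end{Corollary}

\begin{proof}
Let $|w|\le\Lambda$, $\eta>0$ and $k=\lceil n/a\rceil$. For large $n$ we have
$nw\le kaw+a\Lambda\le k(aw+\eta\Lambda)$. Thus $a^{d+1}\avol(w)\le\avol(aw+\eta\Lambda)$, and the right side
tends to $\avol(aw)$ as $\eta\to0$. For the opposite inequality, replace $(a,w)$ by $(1/a,aw)$.
\end{proof}

\section{Applications}

We now prove Theorems~\ref{thm:Fujita} and~\ref{thm:Hodge}.

\subsection{Fujita's approximation theorem}

The idea of counting small sections by a valuation of rank $d+1$ with finite residue field is Yuan's
\cite{YuanVol}, \cite{YuanOk}. With Theorem~\ref{thm:Lip} at hand, the convex geometry in his argument
can be replaced by the following proposition.

\begin{Proposition}\label{prop:amplify}
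There is a gauge $\Lambda_0$, depending only on $F$, such that every weight $w$ satisfies
$k^{d+1}\ah(w)\le\ah(k(w+\Lambda_0))$ for all sufficiently large integers $k$.
\end{Proposition}

\begin{proof}
Let $t$ be a transcendence basis of $F/\QQ$. Send a polynomial with lexicographically lowest term $ct^\alpha$ to
$(\alpha,\ord_2c)$. This defines a valuation of $\QQ(t)$ with lexicographically ordered value group $\ZZ^{d+1}$
and residue field $\mathbb F_2$. Extend it to a valuation $\nu$ of the finite extension $F$.
The value group of $\nu$ has a basis $\nu(z_0),\dots,\nu(z_d)$, and its residue field is finite, of order $q$ say.
Let $R\subset F$ be a set of representatives of the residue field, and put
\[
\Lambda_0=2\lambda_2+\sum_{j=0}^d\lambda_{z_j}+\sum_{r\in R}\lambda_r .
\]

\begin{Claim}
If $\nu$ takes at most $N$ values on the non-zero differences of a finite set $T\subset F$, then $\#T\le q^N$.
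\end{Claim}

\begin{proof}
We may assume $\#T\ge2$. Let $\nu(c)$ be the least of these values, and fix $b\in T$.
The residue of $(a-b)/c$ divides the elements $a\in T$ into at most $q$ classes.
Within a class the value $\nu(c)$ no longer occurs, so induction on $N$ applies.
\end{proof}

By the claim for $T=\aH(w)$, there are non-zero $s_1,\dots,s_N\in\aH(w+\lambda_2)$ with distinct values and
$\ah(w)\le N\log q$. The $Nk^{d+1}$ elements
\[
s_i^{\,k}z_0^{b_0}\cdots z_d^{b_d}\qquad(1\le i\le N,\quad 0\le b_j<k)
\]
also have distinct values. Hence their $q^{Nk^{d+1}}$ linear combinations with coefficients in $R$ are distinct:
in the difference of two of them, the non-zero terms have distinct values.
By \eqref{eq:sum}, these combinations lie in $\aH(k(w+\Lambda_0))$ as soon as $Nk^{d+1}\le2^k$.
\end{proof}

Let $m_0$ be the length of $\Lambda_0$. Applying the proposition to $nw$, and then Theorem~\ref{thm:Lip},
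we obtain for every weight $w$ and every $n\ge1$
\begin{equation}\label{eq:effective}
\frac{\ah(nw)}{n^{d+1}/(d+1)!}\le\avol\Bigl(w+\frac1n\Lambda_0\Bigr)\le\avol(w)+\frac{m_0}{n}\,\avol(w+\Lambda_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Fujita}]
Put $w=w_{\ov D}$. Choose $n$ such that $m_0\avol(w+\Lambda_0)/n\le\epsilon/2$ and the left side of \eqref{eq:effective}
exceeds $\max\{0,\avol(w)-\epsilon/2\}$. Let $\phi_0,\dots,\phi_l$ be the non-zero elements of $\aH(nw)$.
By Hironaka's theorem there is a birational $\mu:Y\to X$, with $Y$ smooth and projective, such that
$\sum_i\phi_i\mathcal O_Y=\mathcal O_Y(M)$ for a Cartier divisor $M$. Put
\[
\ov Q=\frac1n\Bigl(M,\ \bigl\{\log\max_i|\phi_i|^2\bigr\}_\wp\Bigr).
\]
Up to a principal divisor, $n\ov Q$ is the pull-back by $(\phi_0:\dots:\phi_l):Y\to\PP^l$ of a hyperplane
with the Green functions of the Weil height. So $\ov Q$ is a nef adelic divisor.
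By construction, $w_{\ov Q}\le w$ and $\aH(nw_{\ov Q})=\aH(nw)$.
Lemma~\ref{lem:weight} on $Y$ gives $\ov Q\le\mu^*\ov D$ and $\avol(\ov Q)\le\avol(\ov D)$.
Finally, \eqref{eq:effective} for $w_{\ov Q}$ gives $\avol(\ov Q)\ge\avol(\ov D)-\epsilon$.
\end{proof}

\subsection{The generalized Hodge index theorem}\label{subsec:Hodge}

The argument here is Moriwaki's perturbation to the ample case \cite{MoCont}, \cite{MoAdelic}.
That case is the following consequence of the arithmetic Hilbert--Samuel and Nakai--Moishezon theorems
(\cite{GS}, \cite[Theorem~1.4 and Corollary~5.7]{Zhang}).

\begin{quote}
Let $\ov\AAA$ be an arithmetic Cartier divisor of $C^\infty$-type on a normal model of $X$ over $O_K$,
with $\AAA$ ample and $c_1(\ov\AAA)>0$. Then $\adeg(\ov\AAA^{d+1})\le\avol(\ov\AAA)$.
Equality holds if the height function of $\ov\AAA$ has a positive lower bound.
\end{quote}
We call $\ov\AAA$ \emph{ample} when all three conditions hold.

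\begin{proof}[Proof of Theorem~\ref{thm:Hodge}]
We perturb $\ov D$ three times. Each step preserves relative nefness and nefness.
Each changes $\adeg(\ov D^{d+1})$ arbitrarily little, and by Theorem~\ref{thm:main} the same is true of $\avol(\ov D)$.

First add a small multiple of an ample arithmetic divisor, so that $D$ is ample.
After shrinking $U$, the model inducing the $g_P$ for $P\in U$ is then relatively nef.

Next replace each of the remaining $g_P$ by a nearby Green function of a relatively nef model,
and $g_\infty$ by a nearby smooth psh Green function. The latter exists because $D$ is ample \cite[Lemma~4.2]{MoZariski}.
Adding small constants, we make the new functions larger than the old ones.
Each local model is dominated by a vertical blow-up of a fixed global model, and vertical ideals are defined over $O_K$.
So $\ov D$ now comes from an arithmetic $\RR$-Cartier divisor of $C^\infty$-type on a normal model over $O_K$.

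Finally write this divisor as $\sum_ia_i\ov\AAA_i$ with $\ov\AAA_i$ ample and $a_i\in\RR$,
and replace each $a_i$ by a slightly larger rational number.
An integer multiple of the result falls under the quoted statement, and under its equality case if $\ov D$ was nef.
Corollary~\ref{cor:hom} completes the proof.
\end{proof}

\section{Zariski decompositions and nef adelic divisors on curves}

From now on $d=1$, and we write $\ov D\cdot\ov E$ for $\adeg(\ov D\cdot\ov E)$.
Both remaining theorems require us to show that a divisor has non-negative heights.
We do this by intersecting it with effective divisors coming from a pencil.

\subsection{Potential theory on curves}\label{subsec:potential}

We use the following known results. They extend to real coefficients by linearity and approximation.
The symbol $\adeg(\ov D|_E)$ is defined by linearity in $E$.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
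\item
(\cite[Th\'eor\`eme~1.4 and \S2]{CT})
An integrable $\ov D$ has signed curvature measures $\mu_{\ov D,\wp}$, linear in $\ov D$ and non-negative if $\ov D$
is relatively nef. For every integrable $\ov E=(E,\{e_\wp\})$,
\[
\ov D\cdot\ov E=\adeg(\ov D|_E)+\sum_\wp\int e_\wp\,d\mu_{\ov D,\wp},
\]
where the integrals converge absolutely and almost all vanish.
Up to positive factors, $\mu_{\ov D,\infty}$ is the first Chern current, and a divisor $\DDD$ on a regular model gives
the mass $(\DDD\cdot C)$ to the point attached to each fiber component $C$.
The measures converge weakly when psh Green functions converge uniformly.

\item
(\cite[\S2]{YZ})
If $\ov N=(0,\{\varphi_\wp\})$ is integrable, then $\ov N^2\le0$, with equality only if every $\varphi_\wp$ is locally constant.

\item
(\cite[Theorem~7.12]{Gubler}, \cite{Lipman})
At a finite place, every Green function is a uniform limit of ones induced by models,
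and every model is dominated by a regular one.

\item
(The obstacle problem; see \cite[\S1]{BB})
On a compact Riemann surface, let $\theta$ be a smooth $(1,1)$-form which is positive or zero, and let $\psi$ be continuous.
The greatest $\theta$-subharmonic function $u\le\psi$ is continuous, and $\theta+dd^cu$ is supported on $\{u=\psi\}$.
\end{enumerate}

By (a),
\begin{equation}\label{eq:positive}
\ov D\cdot\ov E\ge\adeg(\ov D|_E)\qquad\text{if $\ov D$ is relatively nef and $\ov E\ge0$ is integrable.}
\end{equation}

\begin{Lemma}\label{lem:test}
Let $\ov D$ be integrable and let $x$ be a closed point. There are effective, relatively nef adelic divisors $\ov E_n$
with underlying divisor $x$ such that $\ov D\cdot\ov E_n\to\adeg(\ov D|_x)$.
\end{Lemma}

\begin{proof}
Choose $f\in F$ with polar divisor $kx$ for some $k>0$.
For $c\in\QQ^\times$, the function $e(c)=\frac1k\log\max\{1,|cf|^2\}$ is pulled back from $\PP^1$,
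and is a non-negative psh $x$-Green function at every place.
By (a), $\int e(1)\,d\mu_{\ov D,\wp}=0$ outside a finite set $\Sigma$ of places.
For $\wp\in\Sigma$, pick $c_\wp\in\QQ^\times$ of absolute value less than $1$ at $\wp$.
Give $\ov E_n$ the Green function $e(c_\wp^n)$ at $\wp\in\Sigma$, and $e(1)$ elsewhere.
Since $e(c_\wp^n)$ decreases to $0$ away from $x$, the lemma follows from (a) and dominated convergence.
\end{proof}

The next proposition is due to Moriwaki. At finite places we follow his proof,
which is in the spirit of Bauer's construction of Zariski decompositions \cite{Bauer}.

\begin{Proposition}[Envelopes]\label{prop:envelope}
Let $\ov D=(D,\{g_\wp\})$ be an adelic divisor, and let $Q\le D$ satisfy $\deg Q\ge0$.
Among the relatively nef $\ov L\le\ov D$ with $L\le Q$ there is a greatest one, of the form $\ov Q=(Q,\{q_\wp\})$.
If $Q=D$, then $\int(g_\wp-q_\wp)\,d\mu_{\ov Q,\wp}=0$ for all $\wp$.
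\end{Proposition}

\begin{proof}
Let $q_\wp$ be the supremum of all psh Green functions $l\le g_\wp$ of divisors $L\le Q$.
We show that it is a psh $Q$-Green function with the stated property.

Let $\wp=P$ be finite. Changing $g_P$ by at most $\epsilon$ changes $q_P$ by at most $\epsilon$.
So, by (a) and (c), we may assume that $g_P$ is induced by a divisor $\DDD$ on a regular model $\XXX$.
Let $S$ be the set of relatively nef $\LLL\le\DDD$ on $\XXX$ with generic fiber at most $Q$.
It contains some $\LLL_0$ with generic fiber $Q$: by Zariski's lemma on the intersection matrix of the fiber,
$Q$ has a relatively nef extension, from which we subtract a large multiple of the fiber.
The set $S$ is stable under maxima, because for each fiber component $C$ one of the effective divisors
$\max\{\LLL_1,\LLL_2\}-\LLL_i$ does not contain $C$.
The elements of $S$ above $\LLL_0$ form a compact set in a finite-dimensional space.
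Hence $S$ has a greatest element $\QQQ$, with generic fiber $Q$.

Let $\pi:\XXX'\to\XXX$ be another regular model, and let $\LLL'\le\pi^*\DDD$ be relatively nef with generic fiber at most $Q$.
Then $\pi_*\LLL'\in S$, and the negativity lemma gives $\LLL'\le\pi^*\pi_*\LLL'\le\pi^*\QQQ$.
Every $l$ as above is a uniform limit from below of Green functions of such $\LLL'$. Thus $q_P$ is induced by $\QQQ$.
If $Q=D$ and $C$ is a component of $\DDD-\QQQ$, then $(\QQQ\cdot C)=0$,
for otherwise $\QQQ+\epsilon C\in S$ for small $\epsilon>0$. So the integral vanishes.
For almost all $P$, the fiber is irreducible and $\DDD$ is horizontal, so that $\QQQ$ is the closure of $Q$.
Therefore almost all $q_P$ come from one model.

Let $\wp=\infty$. Take a smooth $Q$-Green function $q_0$ whose first Chern form $\theta$ is positive or zero.
For each $l$ as above, $l-q_0$ is $\theta$-subharmonic.
The function $g_\infty-q_0$ is continuous except at the points of $D-Q$, where it tends to $+\infty$.
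By the maximum principle on small discs around these points, the $\theta$-subharmonic functions below $g_\infty-q_0$
are all less than some constant $c$. Now apply (d) to $\psi=\min\{g_\infty-q_0,c\}$.
The resulting function $q_0+u$ is $q_\infty$, which is invariant under conjugation by its definition.
\end{proof}

\subsection{Proof of the Zariski decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:Zariski}]
Let $Q=\sup\{L\mid\ov L\in\Upsilon(\ov D)\}$. It lies between any one such $L$ and $D$,
so it is a divisor with $\deg Q\ge0$.
The adelic divisor $\ov Q\le\ov D$ of Proposition~\ref{prop:envelope} is relatively nef and bounds $\Upsilon(\ov D)$ from above.
We must show that $\adeg(\ov Q|_x)\ge0$ for each closed point $x$.

Take $\ov E_n$ from Lemma~\ref{lem:test} for $\ov Q$ and $x$.
As $\ov E_n$ is effective, $\adeg(\ov E_n|_y)\ge0$ for $y\ne x$.
For $\ov L\in\Upsilon(\ov D)$, two applications of \eqref{eq:positive} therefore give
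\[
\ov Q\cdot\ov E_n=\ov L\cdot\ov E_n+\ov E_n\cdot(\ov Q-\ov L)\ge\mult_x(Q-L)\,\adeg(\ov E_n|_x).
\]
Since $\mult_x(Q-L)$ can be made arbitrarily small, $\ov Q\cdot\ov E_n\ge0$.
Letting $n\to\infty$ shows that $\ov Q$ is nef.

If $0\ne\phi\in\aH(X,a\ov D)$, then $-\frac1a\widehat{(\phi)}$ belongs to $\Upsilon(\ov D)$.
So it is at most $\ov Q$, which means that $\phi\in\aH(X,a\ov Q)$.
\end{proof}

\subsection{Numerical characterization}

The proof in \cite{MoAdelic} passes through Okounkov bodies, asymptotic multiplicities and Theorem~\ref{thm:Zariski}.
We use instead that $\ov D$ minimizes $\avol(\ov M)-\ov M^2$.
Variational arguments of this kind go back to \cite{SUZ}; for a characterization of nefness in higher dimension,
see Ikoma \cite{IkomaNef}. We begin with an inequality of Moriwaki and his proof of it.

\begin{Lemma}\label{lem:ineq}
If $\ov M$ is integrable and $\deg M\ge0$, then $\ov M^2\le\avol(\ov M)$, with equality only if $\ov M$ is relatively nef.
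\end{Lemma}

\begin{proof}
Apply Proposition~\ref{prop:envelope} to $\ov M$ with $Q=M$, and put $\ov N=\ov M-\ov Q$.
Then $\ov Q\cdot\ov N=0$ by (a). By (b) and Theorem~\ref{thm:Hodge},
\[
\ov M^2=\ov Q^2+\ov N^2\le\ov Q^2\le\avol(\ov Q)\le\avol(\ov M).
\]
Equality forces $\ov N^2=0$. Then the Green functions of $\ov N$ are locally constant, and $\ov M$ is relatively nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
A multiple of a big divisor is effective up to a principal divisor, and principal divisors pair to zero with everything.
So, by \eqref{eq:positive}, a nef divisor has non-negative intersection with every integrable big divisor.

Suppose that $\ov D$ is nef. Then $\ov D^2=\avol(\ov D)\ge0$ by Theorem~\ref{thm:Hodge}.
If $\ov B$ is big, Theorem~\ref{thm:Fujita} provides a nef and big $\ov Q\le\ov B$, and
\[
\avol(\ov D+\ov B)\ge\avol(\ov D+\ov Q)=(\ov D+\ov Q)^2\ge\ov Q^2>0 .
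\]
Thus $\ov D$ is pseudo-effective.

Conversely, suppose that $\ov D$ is pseudo-effective and $\ov D^2=\avol(\ov D)$. Fix an ample $\ov A$.
Since $\ov D+\epsilon\ov A$ is big for all $\epsilon>0$, we have $\deg D\ge0$ and $\ov D\cdot\ov A\ge0$.
By Lemma~\ref{lem:ineq}, $\ov D$ is relatively nef.
By Lemma~\ref{lem:test}, it now suffices to show that $\ov D\cdot\ov E\ge0$ for every integrable $\ov E\ge0$.

If $\deg D>0$, then for small $t>0$ Lemma~\ref{lem:ineq} gives
\[
(\ov D-t\ov E)^2\le\avol(\ov D-t\ov E)\le\avol(\ov D)=\ov D^2 .
\]
Hence $2\,\ov D\cdot\ov E\ge t\,\ov E^2$, and we let $t\to0$.

Suppose that $\deg D=0$. The volume vanishes in negative degree, and so also in degree zero by Theorem~\ref{thm:main}.
Thus $\ov D^2=0$, and by Lemma~\ref{lem:ineq} the pairing is negative semi-definite in degree zero.
It follows that $\ov D$ is orthogonal to every integrable divisor of degree zero. Therefore
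\[
\ov D\cdot\ov E=\frac{\deg E}{\deg A}\,\ov D\cdot\ov A\ge0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bauer}
T. Bauer, A simple proof for the existence of Zariski decompositions on surfaces,
J. Algebraic Geom. 18 (2009).

\bibitem{BDHS}
I. Ben Yaacov, P. Destic, E. Hrushovski and M. Szachniewicz, Globally valued fields: foundations,
arXiv:2409.04570.

\bibitem{BB}
R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium,
Invent. Math. 181 (2010).

\bibitem{BC}
S. Boucksom and H. Chen, Okounkov bodies of filtered linear series, Compos. Math. 147 (2011).

\bibitem{BFJ}
S. Boucksom, C. Favre and M. Jonsson, Differentiability of volumes of divisors and a problem of Teissier,
J. Algebraic Geom. 18 (2009).

\bibitem{CT}
A. Chambert-Loir and A. Thuillier, Mesures de Mahler et \'equidistribution logarithmique,
Ann. Inst. Fourier 59 (2009).

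\bibitem{ChenFujita}
H. Chen, Arithmetic Fujita approximation, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{ChenDiff}
H. Chen, Differentiability of the arithmetic volume function, J. London Math. Soc. 84 (2011).

\bibitem{CM}
H. Chen and A. Moriwaki, Arakelov geometry over adelic curves, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem{GS}
H. Gillet and C. Soul\'e, An arithmetic Riemann--Roch theorem, Invent. Math. 110 (1992).

\bibitem{Gubler}
W. Gubler, Local heights of subvarieties over non-archimedean fields, J. Reine Angew. Math. 498 (1998).

\bibitem{IkomaNef}
H. Ikoma, A numerical characterization of nef adelic divisors, arXiv:1402.6435.

\bibitem{IkomaBase}
H. Ikoma, Adelic Cartier divisors with base conditions and the continuity of volumes, arXiv:1702.03514.

\bibitem{Lipman}
J. Lipman, Desingularization of two-dimensional schemes, Ann. of Math. 107 (1978).

\bibitem{MoCont}
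A. Moriwaki, Continuity of volumes on arithmetic varieties, J. Algebraic Geom. 18 (2009).

\bibitem{MoExt}
A. Moriwaki, Continuous extension of arithmetic volumes, Int. Math. Res. Not. (2009).

\bibitem{MoZariski}
A. Moriwaki, Zariski decompositions on arithmetic surfaces, Publ. Res. Inst. Math. Sci. 48 (2012).

\bibitem{MoAdelic}
A. Moriwaki, Adelic divisors on arithmetic varieties, Mem. Amer. Math. Soc. 242 (2016); arXiv:1302.1922.

\bibitem{SUZ}
L. Szpiro, E. Ullmo and S. Zhang, \'Equir\'epartition des petits points, Invent. Math. 127 (1997).

\bibitem{Weil}
A. Weil, Arithmetic on algebraic varieties, Ann. of Math. 53 (1951).

\bibitem{YuanBig}
X. Yuan, Big line bundles over arithmetic varieties, Invent. Math. 173 (2008).

\bibitem{YuanVol}
X. Yuan, On volumes of arithmetic line bundles, Compos. Math. 145 (2009).

\bibitem{YuanOk}
X. Yuan, Volumes of arithmetic Okounkov bodies, arXiv:1201.2221.

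\bibitem{YZ}
X. Yuan and S. Zhang, The arithmetic Hodge index theorem for adelic line bundles, Math. Ann. 367 (2017).

\bibitem{Zhang}
S. Zhang, Positive line bundles on arithmetic varieties, J. Amer. Math. Soc. 8 (1995).

\end{thebibliography}

\end{document}
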